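\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\left\langle #1\right\rangle}
\newcommand{\app}{\mathrm{app}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Coherent states in logNLS: a short proof]{A short proof of the
propagation and superposition of coherent states in the logarithmic
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

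\begin{abstract}
We give a short, self-contained proof of the theorems of Carles and Dong
on coherent states for the semiclassical logarithmic Schr\"odinger
equation with critical coupling. The superposition principle is reduced
to a pointwise inequality, obtained by homogeneity, and to a differential
inequality along the classical trajectories. The argument also gives
more. For finitely many coherent states with distinct centers in phase
space, in any dimension and for any smooth, at most quadratic potential,
the $L^2$ error is $\mathcal O(\eps^{1/3}e^{Ct})$ for profiles in
$\Sigma^2$, and $\mathcal O(\sqrt\eps\,e^{Ct})$ for Gaussian profiles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the limit $\eps\to0$ in the equation
\begin{equation}\label{eq:logNLS}
 i\eps\partial_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
 =V(x)\psi^\eps+\lambda\eps\,\psi^\eps\log|\psi^\eps|^2
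 \quad;\quad \psi^\eps_{\mid t=0}=\psi_0^\eps,
\end{equation}
with $t\ge0$, $x\in\R^d$, $d\ge1$, $\lambda\in\R$ and $0<\eps\le1$. One
hypothesis is in force everywhere below.

\begin{hyp}\label{hyp:V}
The potential $V$ belongs to $C^\infty(\R^d;\R)$, and each of its
derivatives of order two or more is bounded.
\end{hyp}

The logarithmic nonlinearity is due to Bia{\l}ynicki-Birula and Mycielski
\cite{BiMy76}, who observed that it preserves Gaussian functions. The
Cauchy problem was first solved by Cazenave and Haraux \cite{CaHa80}, and
under Assumption~\ref{hyp:V} by Carles and Ferriere \cite{CaFe21}.

For $\lambda=0$, the propagation of coherent states is classical
\cite{Hepp,Hag80}. Carles and Fermanian-Kammerer \cite{CaFK11} extended
it to power nonlinearities, for which they also obtained a superposition
principle. For the logarithm, with $\eps=1$ and $V=0$, Ferriere
\cite{Fe20} proved the superposition of distant Gaussians. Carles and
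Dong \cite{CaDo25} showed that the coupling constant $\lambda\eps$ in
\eqref{eq:logNLS} is the critical one. Their two main theorems describe
the evolution of one coherent state, and of a sum of two Gaussian ones.
Recently, Curely and Hari \cite{CuHa26} obtained the counterparts of the
Gaussian statements for a variational approximation, without assuming, as
\cite{CaDo25} does in the Gaussian case, that $V$ is a sum of functions
of one variable. In both papers, superposition is proved for Gaussians
only, with an error $\eps^\gamma$, $\gamma<1/2$. It reaches times of
order $\log\frac1\eps$ only if $d=1$ and the two classical energies
differ.

Our aim is a simpler proof of the two theorems of \cite{CaDo25}. It turns
out to need none of these restrictions.

\subsection{The approximate solution}
A coherent state with center $(q_0,p_0)\in\R^{2d}$ and profile $u_0$ is
the function
\begin{equation}\label{eq:CI}
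 \eps^{-d/4}u_0\left(\frac{x-q_0}{\sqrt\eps}\right)
 e^{ip_0\cdot(x-q_0)/\eps}.
\end{equation}
As $\nabla V$ is Lipschitz, the system
\begin{equation}\label{eq:hamilton}
 \dot q=p,\quad \dot p=-\nabla V(q),\quad \dot S=\frac{|p|^2}{2}-V(q)
 \quad;\quad (q,p,S)_{\mid t=0}=(q_0,p_0,0)
\end{equation}
has a global smooth solution. Set $g(z)=\lambda z\log|z|^2$, $g(0)=0$.
For $f=f(t,y)$, let
\begin{equation}\label{eq:T}
 \mathcal T^\eps f(t,x)=\eps^{-d/4}
 f\left(t,\frac{x-q(t)}{\sqrt\eps}\right)
 e^{i(S(t)+p(t)\cdot(x-q(t)))/\eps+i\lambda\frac d2t\log\eps}.
\end{equation}
At each time, $\mathcal T^\eps$ is an isometry of $L^2(\R^d)$. We measure
the failure of a function $\varphi$ to solve \eqref{eq:logNLS} by the
residual
\[
 \mathcal R^\eps(\varphi)=i\partial_t\varphi+\frac\eps2\Delta\varphi
 -\frac1\eps V\varphi-g(\varphi).
\]
The chain rule, \eqref{eq:hamilton} and the identity
\begin{equation}\label{eq:scaling}
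 g(kz)=kg(z)+\lambda kz\log|k|^2,\qquad k\in\CC\setminus\{0\},
\end{equation}
give
\begin{equation}\label{eq:conj}
 \mathcal R^\eps(\mathcal T^\eps f)=\mathcal T^\eps\Big(i\partial_tf
 +\frac12\Delta f-V^\eps f-g(f)\Big),
\end{equation}
where $V^\eps(t,y)=\eps^{-1}\big(V(q+\sqrt\eps y)-V(q)-\sqrt\eps\,
y\cdot\nabla V(q)\big)$ and $q=q(t)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
 |V^\eps-V^0|\le C\sqrt\eps\,|y|^3,\quad\text{where}\quad
 V^0(t,y)=\frac12\,y\cdot\nabla^2V(q(t))y.
\end{equation}
The approximate solution issued from \eqref{eq:CI} is therefore
$\psi^\eps_\app=\mathcal T^\eps u$, where the envelope $u$ solves
\begin{equation}\label{eq:u}
 i\partial_tu+\frac12\Delta u=V^0u+g(u)\quad;\quad u_{\mid t=0}=u_0.
\end{equation}

\begin{remark}
In \cite{CaDo25}, the term $\lambda\frac d2t\log\eps$ of the phase is
printed with a minus sign. This is a misprint: for $V=0$,
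\eqref{eq:conj} shows that $\mathcal T^\eps u$, with the sign chosen in
\eqref{eq:T}, is the exact solution.
\end{remark}

\subsection{Main results}
Let $\Sigma^k=\{f\in H^k(\R^d):\ |y|^kf\in L^2(\R^d)\}$ and
$\Sigma=\Sigma^1$. Solutions are always taken in
\[
 X=L^\infty_{\rm loc}([0,\infty);\Sigma)\cap C([0,\infty);L^2(\R^d)).
\]
The existence and uniqueness of $\psi^\eps$ and $u$ are part of
Proposition~\ref{prop:cauchy}. We call a profile \emph{Gaussian} if
$u_0(y)=b_0e^{-y\cdot A_0y/2}$, with $b_0\in\CC$ and $A_0$ a complex
symmetric matrix whose real part is positive definite.

\begin{theorem}[Single coherent state]\label{theo:single}
Let $\psi_0^\eps$ be given by \eqref{eq:CI}, with $u_0\in\Sigma^2$. Set
$\gamma=1/2$ if $u_0$ is Gaussian, and $\gamma=1/3$ otherwise. For some
$C$ independent of $\eps\in(0,1]$,
\[
 \|\psi^\eps(t)-\psi^\eps_\app(t)\|_{L^2}\le C\eps^\gamma e^{Ct},
 \qquad t\ge0.
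\]
\end{theorem}

\begin{theorem}[Nonlinear superposition]\label{theo:superp}
Let $N\ge2$ and
\[
 \psi_0^\eps(x)=\eps^{-d/4}\sum_{j=1}^N
 u_{0j}\left(\frac{x-q_{0j}}{\sqrt\eps}\right)
 e^{ip_{0j}\cdot(x-q_{0j})/\eps},
\]
where $u_{0j}\in\Sigma^2$ and the points $(q_{0j},p_{0j})\in\R^{2d}$ are
pairwise distinct. Let $\psi^\eps_{j,\app}$ be the approximate solution
issued from the $j$-th term. Set $\gamma=1/2$ if all the $u_{0j}$ are
Gaussian, and $\gamma=1/3$ otherwise. For some $C$ independent of
$\eps\in(0,1]$,
\[
 \Big\|\psi^\eps(t)-\sum_{j=1}^N\psi^\eps_{j,\app}(t)\Big\|_{L^2}
 \le C\eps^\gamma e^{Ct},\qquad t\ge0.
\]
\end{theorem}

In both statements, the error tends to zero with $\eps$, uniformly for
$0\le t\le c\log\frac1\eps$, as soon as $0<c<\gamma/C$.

Theorem~\ref{theo:single} contains \cite[Theorem~1.3]{CaDo25}, where the
bound for $u_0\in\Sigma^2$ is $\eps^{1/4}e^{e^{Ct}}$.
Theorem~\ref{theo:superp} contains \cite[Theorem~1.4]{CaDo25}. They also
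settle several points raised in \cite[Remark~1.5]{CaDo25}: the double
exponential and the power $1/4$ can be improved, the value $\gamma=1/2$
is admissible for Gaussians, and superposition holds for general profiles
and potentials. We make no claim of optimality, and we do not return to
the subcritical couplings of \cite[Proposition~1.2]{CaDo25}.

\begin{remark}[Comparison with earlier proofs]\label{rem:compare}
The general scheme is that of \cite{CaFK11,CaDo25}: an $L^2$ stability
estimate, followed by a bound on the residual. The simplifications are
the following.
\begin{enumerate}
\item For superposition, \cite{CaDo25} splits time into two sets. It
bounds the measure of the first by \cite[Lemma~6.2 and
Proposition~6.3]{CaFK11}, and the interaction on the second by
\cite[Lemma~3.2]{Fe20}. Here time is not split, and these three results
are replaced by Lemmas~\ref{lem:crossing} and~\ref{lem:interaction},
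each proved in a few lines.
\item The $\Sigma^2$ bound on $u$ is obtained in \cite{CaDo25} from a
Cauchy theory in $\Sigma$ and three further coupled energy estimates.
Here it follows from one application of the stability estimate, and it
yields existence as well. No weighted estimate on $\psi^\eps$ is needed.
\item The differential equation for the width of a Gaussian is studied
through a singular second order equation in \cite{CaDo25}, and through
Hagedorn's parametrization in \cite{CuHa26}. Here the required bounds are
read off from the bound on $u$.
\end{enumerate}
Only textbook facts are used without proof. The origin of each borrowed
idea is indicated where it appears.
\end{remark}

\subsection{Content}
Section~\ref{sec:prelim} contains the stability estimate and the Cauchy
theory in $\Sigma^2$. Sections~\ref{sec:single} and~\ref{sec:superp} give
the proofs of Theorems~\ref{theo:single} and~\ref{theo:superp},
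respectively.

\subsection{Notations}
We write $\jp y=(1+|y|^2)^{1/2}$, and $\|\cdot\|$ for the norm of
$L^2(\R^d)$. The dot product is bilinear on $\CC^d$. Constants called
$C$, and those implied by $\lesssim$, may depend on $d$, $\lambda$, the
potential, the profiles and the initial centers. They never depend on
$\eps$, on time, on the space variable, or on the parameters $n$, $h$,
$\kappa$ introduced below.

\section{Preliminary results}\label{sec:prelim}

\subsection{Some technical tools}
The harmonic oscillator $H=\frac12(-\Delta+|y|^2)$ is self-adjoint with
domain $\Sigma^2$, and $H\ge d/2$. Integration by parts gives
\[
 4\|Hf\|^2=\|\Delta f\|^2+2\||y|\nabla f\|^2+\||y|^2f\|^2-2d\|f\|^2,
\]
and $\|\nabla f\|^2+\|yf\|^2=2\int\bar fHf$. Hence
\begin{equation}\label{eq:H}
 \|\Delta f\|+\|\jp y\nabla f\|+\|\jp y^2f\|\lesssim\|Hf\|,\qquad
 \|f\|_\Sigma^2\lesssim\|f\|\,\|Hf\|.
\end{equation}
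For small $\eta\in(0,1/2)$, the H\"older and Sobolev inequalities give
$\Sigma\hookrightarrow L^{2-2\eta}\cap L^{2+2\eta}$. Since
$|g(z)|\lesssim|z|^{1-\eta}+|z|^{1+\eta}$, it follows that
\begin{equation}\label{eq:gL2}
 \|g(f)\|\lesssim1+\|f\|_\Sigma^{3/2}.
\end{equation}

For an integer $n\ge1$, we truncate the logarithm:
\[
 g_n(z)=\lambda zL_n(|z|),\qquad L_n(r)=\max\big(-n,\min(n,\log r^2)\big).
\]
The map $g_n$ is globally Lipschitz, $|g_n|\le|g|$, and $g_n\to g$
locally uniformly on $\CC$. We also allow $n=\infty$, with $g_\infty=g$.
The first inequality below is that of Cazenave and Haraux \cite{CaHa80}.

\begin{lemma}\label{lem:g}
For $1\le n\le\infty$,
\begin{align}
 \big|\IM\big((g_n(z_2)-g_n(z_1))(\bar z_2-\bar z_1)\big)\big|
 &\le2|\lambda||z_2-z_1|^2,&&z_1,z_2\in\CC,\label{eq:CH}\\
 |g(z_2)-g(z_1)|&\lesssim|z_2-z_1|^{3/4},&&|z_1|,|z_2|\le1.
 \label{eq:holder}
\end{align}
\end{lemma}

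\begin{proof}
By symmetry and continuity, assume $0<|z_1|\le|z_2|$ and
$\delta=|z_2-z_1|>0$. Then
\[
 0\le\ell:=L_n(|z_2|)-L_n(|z_1|)\le2\log\frac{|z_2|}{|z_1|}
 \le\frac{2\delta}{|z_1|}.
\]
The left side of \eqref{eq:CH} equals
$|\lambda|\ell\,|\IM((z_2-z_1)\bar z_1)|\le2|\lambda|\delta^2$. For
\eqref{eq:holder}, take $n=\infty$ and write
$g(z_2)-g(z_1)=\lambda\ell z_1+\lambda(z_2-z_1)\log|z_2|^2$. As
$\delta/2\le|z_2|\le1$, the modulus of this is at most
$2|\lambda|\delta(1+\log\frac2\delta)\lesssim\delta^{3/4}$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $a>0$, $1\le n\le\infty$, and let $U(t,x)$ be real and continuous,
with $\jp x^{-2}U$ bounded. Suppose that $f_1,f_2\in X$ and
$r\in L^\infty_{\rm loc}([0,\infty);L^2)$ satisfy
\[
 i\partial_tf_1+\frac a2\Delta f_1=Uf_1+g_n(f_1),\qquad
 i\partial_tf_2+\frac a2\Delta f_2=Uf_2+g_n(f_2)+r.
\]
Then $w=f_2-f_1$ satisfies
\[
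 \|w(t)\|\le e^{2|\lambda|t}\|w(0)\|
 +\int_0^te^{2|\lambda|(t-s)}\|r(s)\|\,ds.
\]
The same holds with any interval $[0,T)$ in place of $[0,\infty)$.
\end{lemma}

\begin{proof}
Locally in time, $w$ is bounded in $\Sigma$ and, by \eqref{eq:gL2},
$\partial_tw$ is bounded in the dual of $\Sigma$. So $\|w\|^2$ is locally
absolutely continuous, and we may pair the equation for $w$ with $w$. The
linear terms do not contribute, and \eqref{eq:CH} gives
\[
 \frac12\frac d{dt}\|w\|^2=\IM\int\big(g_n(f_2)-g_n(f_1)+r\big)\bar w
 \le2|\lambda|\|w\|^2+\|r\|\|w\|.
\]
We conclude by Gr\"onwall's lemma.
\end{proof}

\subsection{Cauchy problem}
The logarithm is too singular to be differentiated twice. The usual
remedy, due to Kato \cite{Kato87} and applied to this nonlinearity in
\cite{CaGa18,CaDo25}, is to trade two space derivatives for one time
derivative. We combine the translation in time with a change of gauge, so
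that the time derivative of the potential does not enter the estimate.

\begin{proposition}\label{prop:cauchy}
Let $U\in C^\infty([0,\infty)\times\R^d;\R)$ satisfy
$|\partial_y^\beta U|\lesssim\jp y^{2-|\beta|}$ for $|\beta|\le2$, and let
$u_0\in\Sigma^2$. The problem
\begin{equation}\label{eq:general}
 i\partial_tu+\frac12\Delta u=Uu+g(u)\quad;\quad u_{\mid t=0}=u_0
\end{equation}
has a unique solution $u\in X$. For all $t\ge0$, $u(t)\in\Sigma^2$ and
\begin{equation}\label{eq:exp}
 \|u(t)\|=\|u_0\|,\qquad\|Hu(t)\|\lesssim e^{Ct}.
\end{equation}
\end{proposition}

The choice $U=V^0$ covers \eqref{eq:u}. For fixed $\eps$, the choice
$U=\eps^{-1}V(\sqrt\eps y)$ gives the existence and uniqueness of
$\psi^\eps\in X$, after the change of variable $x=\sqrt\eps y$.

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:stab}.

\smallskip\noindent\emph{Step 1: truncation.}
Fix $\chi\in C_c^\infty(\R^d;\R)$ equal to $1$ near the origin, and set
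$W_n=\chi(y/n)(U-\frac12|y|^2)$. Then
\begin{equation}\label{eq:Wn}
 |W_n|\lesssim\jp y^2,\qquad|\nabla W_n|\lesssim\jp y,\qquad
 |\Delta W_n|\lesssim1.
\end{equation}
For finite $n$, the problem
\begin{equation}\label{eq:v}
 i\partial_tv=Hv+W_nv+g_n(v)\quad;\quad v_{\mid t=0}=u_0
\end{equation}
has a solution $v=v_n\in C([0,\infty);\Sigma^2)\cap C^1([0,\infty);L^2)$.
We recall the standard argument. On bounded time intervals, the map
$F(t,f)=W_n(t)f+g_n(f)$ is globally Lipschitz in $f\in L^2$, and Lipschitz
in $t$ for bounded $f$. Picard iteration solves Duhamel's equation in
$C([0,\infty);L^2)$. As $u_0\in D(H)$, we have
$\|v(h)-u_0\|=\mathcal O(h)$, and Gr\"onwall's lemma, applied to
$v(\cdot+h)-v$, shows that $v$ is locally Lipschitz in time. Hence
$F(\cdot,v)\in W^{1,1}_{\rm loc}([0,\infty);L^2)$. For such a source term
and a datum in $D(H)$, Duhamel's formula defines a solution which is
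continuous in $D(H)$ and $C^1$ in $L^2$ \cite[Chapter~4]{CaHa98}.

Since $W_n$ and $L_n$ are real, $\|v(t)\|=\|u_0\|$.

\smallskip\noindent\emph{Step 2: the uniform bound.}
For $0<h\le1$, set
\[
 v^h(t)=e^{i\Phi(t)}v(t+h),\qquad\Phi(t,y)=\int_t^{t+h}W_n(s,y)\,ds.
\]
As $\partial_t\Phi=W_n(t+h)-W_n(t)$ and $g_n(e^{i\Phi}z)=e^{i\Phi}g_n(z)$,
we get
\[
 i\partial_tv^h=Hv^h+W_n(t)v^h+g_n(v^h)+r^h,
\]
where
\[
 r^h(t)=[e^{i\Phi},H]v(t+h)=e^{i\Phi}\Big(i\nabla\Phi\cdot\nabla
 +\frac i2\Delta\Phi-\frac12|\nabla\Phi|^2\Big)v(t+h).
\]
By \eqref{eq:Wn} and \eqref{eq:H}, $\|r^h(t)\|\lesssim h\|Hv(t+h)\|$.
Moreover, for each $t\ge0$,
\[
 i\,\frac{v^h-v}{h}\longrightarrow i\partial_tv-W_nv=Hv+g_n(v)
 \quad\text{in }L^2,\text{ as }h\to0.
\]
Apply Lemma~\ref{lem:stab} to $v$ and $v^h$, divide by $h$, and let
$h\to0$:
\[
 \|Hv(t)+g_n(v(t))\|\le e^{2|\lambda|t}\|Hu_0+g_n(u_0)\|
 +C\int_0^te^{2|\lambda|(t-s)}\|Hv(s)\|\,ds.
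\]
By \eqref{eq:gL2}, \eqref{eq:H} and the conservation of mass,
\[
 \|g_n(v)\|\le C+C\|Hv\|^{3/4}\le C+\frac12\|Hv\|.
\]
Thus $m(t)=e^{-2|\lambda|t}\|Hv(t)\|$ satisfies $m(t)\le C+C\int_0^tm$.
Gr\"onwall's lemma yields $\|Hv_n(t)\|\lesssim e^{Ct}$, uniformly in $n$.

\smallskip\noindent\emph{Step 3: the limit.}
For every $T$, the sequence $(v_n)$ is bounded in $C([0,T];\Sigma^2)$
and, by \eqref{eq:v}, in $C^1([0,T];L^2)$. The embedding
$\Sigma^2\hookrightarrow L^2$ is compact. By the Arzel\`a--Ascoli theorem,
a subsequence converges to some $u$, in $C([0,T];L^2)$ for every $T$, and
almost everywhere. Then $g_n(v_n)\to g(u)$ almost everywhere, and
therefore weakly in $L^2((0,T)\times\R^d)$, where this sequence is
bounded. So $u$ solves \eqref{eq:general} in the sense of distributions.
It inherits \eqref{eq:exp}, by strong convergence for the mass and by
weak lower semicontinuity for $\|Hu(t)\|$.
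\end{proof}

\section{Single coherent state}\label{sec:single}

Under the assumptions of Theorem~\ref{theo:single}, we construct
$\varphi^\eps\in X$ such that
\begin{equation}\label{eq:quasi}
 |\varphi^\eps|\le|\psi^\eps_\app|,\qquad
 \|\varphi^\eps(t)-\psi^\eps_\app(t)\|
 +\|\mathcal R^\eps(\varphi^\eps)(t)\|\lesssim\eps^\gamma e^{Ct}.
\end{equation}
This proves the theorem. Indeed $\psi^\eps(0)=\psi^\eps_\app(0)$, so
Lemma~\ref{lem:stab}, with $a=\eps$, $U=V/\eps$ and $n=\infty$, gives
$\|\psi^\eps(t)-\varphi^\eps(t)\|\lesssim\eps^\gamma e^{Ct}$. The pointwise
bound in \eqref{eq:quasi} will serve in Section~\ref{sec:superp}.

\subsection{General case}
The remainder \eqref{eq:taylor} calls for three moments of $u$, whereas
\eqref{eq:exp} provides two. We damp the tail of $u$ by a factor whose
logarithm is explicit:
\[
 \varphi^\eps=\mathcal T^\eps f,\qquad f=e^{-\kappa|y|^2}u,\qquad
 0<\kappa\le1.
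\]
Then $|f|\le|u|$ and $|f-u|\le\kappa|y|^2|u|$. By \eqref{eq:u} and
\eqref{eq:scaling},
\begin{multline*}
 i\partial_tf+\frac12\Delta f-V^\eps f-g(f)\\
 =e^{-\kappa|y|^2}\Big(\kappa\big(2(\kappa+\lambda)|y|^2-2y\cdot\nabla
 -d\big)u-(V^\eps-V^0)u\Big).
\end{multline*}
As $|y|e^{-\kappa|y|^2}\le\kappa^{-1/2}$, we deduce from \eqref{eq:conj},
\eqref{eq:taylor} and \eqref{eq:H} that
\[
 \|\varphi^\eps-\psi^\eps_\app\|+\|\mathcal R^\eps(\varphi^\eps)\|
 \lesssim\big(\kappa+\sqrt{\eps/\kappa}\big)\|Hu\|.
\]
With $\kappa=\eps^{1/3}$ and \eqref{eq:exp}, this is \eqref{eq:quasi} for
$\gamma=1/3$.

\subsection{Gaussian case}
Here we take $\varphi^\eps=\psi^\eps_\app$. By \eqref{eq:conj} and
\eqref{eq:taylor},
$\|\mathcal R^\eps(\varphi^\eps)\|\lesssim\sqrt\eps\,\||y|^3u\|$. So
\eqref{eq:quasi} for $\gamma=1/2$ follows from the next lemma.

\begin{lemma}\label{lem:gauss}
If $u_0$ is Gaussian, the solution to \eqref{eq:u} satisfies
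$\||y|^3u(t)\|\lesssim e^{Ct}$.
\end{lemma}

\begin{proof}
We may assume $b_0=e^{c_0}\ne0$. As in \cite{BiMy76}, the function
$e^{c(t)-y\cdot A(t)y/2}$ solves \eqref{eq:u} if $A(0)=A_0$, $c(0)=c_0$
and
\[
 i\dot A=A^2-\nabla^2V(q(t))+2\lambda\RE A,\qquad
 i\dot c=\frac12\tr A+2\lambda\RE c.
\]
Let $A$ be the maximal solution of the first equation, defined on
$[0,T^*)$, in the open set $\Omega$ of complex symmetric matrices with
positive definite real part. The second equation is $\R$-affine, so $c$
exists on $[0,T^*)$ too. By Lemma~\ref{lem:stab}, this Gaussian equals
$u$ on $[0,T^*)$.

Write $A=B+iJ$, with $B$ and $J$ real. Then $|u|^2/\|u_0\|^2$ is the
centered normal density with covariance $(2B)^{-1}$, and
$|\nabla u|^2=(|By|^2+|Jy|^2)|u|^2$. By \eqref{eq:H} and \eqref{eq:exp},
\[
 \frac{\|u_0\|^2}{2}\big(\tr B^{-1}+\tr B+\tr(JB^{-1}J)\big)
 =\|yu\|^2+\|\nabla u\|^2\lesssim e^{Ct}.
\]
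Since $\tr(JB^{-1}J)\ge\tr(J^2)/\tr B\ge0$, the matrices $B^{-1}$, $B$ and
$J$ are all $\mathcal O(e^{Ct})$. Thus $A$ stays in a compact subset of
$\Omega$ on bounded time intervals, and $T^*=\infty$. Finally, the change
of variable $y=B^{-1/2}\xi$ gives
$\||y|^3u\|^2\lesssim(\tr B^{-1})^3\lesssim e^{Ct}$.
\end{proof}

\section{Superposition}\label{sec:superp}

\subsection{Preparation of the proof}
Under the assumptions of Theorem~\ref{theo:superp}, let $(q_j,p_j)$,
$u_j$ and $\varphi_j^\eps$ be the trajectory, the envelope and the
function of Section~\ref{sec:single} attached to the $j$-th coherent
state. Each $\varphi^\eps_j$ satisfies \eqref{eq:quasi}, with the value
of $\gamma$ given in Theorem~\ref{theo:superp}. For $z\in\CC^N$, set
\[
 \mathcal N(z)=g\Big(\sum_jz_j\Big)-\sum_jg(z_j).
\]
With $\mathcal N^\eps=\mathcal N(\varphi_1^\eps,\dots,\varphi_N^\eps)$, we
have
\[
 \mathcal R^\eps\Big(\sum_j\varphi_j^\eps\Big)
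 =\sum_j\mathcal R^\eps(\varphi_j^\eps)-\mathcal N^\eps.
\]
Lemma~\ref{lem:stab} and \eqref{eq:quasi} therefore give
\begin{equation}\label{eq:reduction}
 \Big\|\psi^\eps(t)-\sum_j\psi^\eps_{j,\app}(t)\Big\|
 \lesssim e^{Ct}\Big(\eps^\gamma
 +\int_0^t\|\mathcal N^\eps(s)\|\,ds\Big).
\end{equation}
It remains to show that the integral is $\mathcal O(\sqrt\eps\,e^{Ct})$.

\subsection{Crossing of coherent states}
Two distinct trajectories can only meet with a nonzero relative velocity.
We quantify this by a bounded multiplier of Morawetz type, in the spirit
of the moment lemmas of kinetic theory \cite{LiPe92}. There is then no
need to locate or count the crossings.

\begin{lemma}\label{lem:crossing}
For $j\ne k$ and $t\ge0$,
\[
 \int_0^t\jp{\frac{q_j(s)-q_k(s)}{\sqrt\eps}}^{-3/2}ds
 \lesssim\sqrt\eps\,e^{Ct}.
\]
\end{lemma}

\begin{proof}
Let $Q=q_j-q_k$, $P=p_j-p_k$ and $E=|Q|^2+|P|^2$. We have $\dot Q=P$ and
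$|\dot P|\lesssim|Q|$, so $|\dot E|\lesssim E$. As $E(0)>0$,
\begin{equation}\label{eq:E}
 e^{-Ct}\lesssim E(t)\lesssim e^{Ct}.
\end{equation}
The function $\theta(s)=\int_0^s\jp\sigma^{-3/2}d\sigma$ is bounded on
$\R$. Denoting coordinates by the index $l$, set
\[
 \mu=\sum_{l=1}^dP_l\,\theta\Big(\frac{Q_l}{\sqrt\eps}\Big),\qquad
 \omega=\frac1{\sqrt\eps}\jp{\frac Q{\sqrt\eps}}^{-3/2}.
\]
Since $|Q_l|\le|Q|$,
\[
 \dot\mu=\sum_l\frac{P_l^2}{\sqrt\eps}\jp{\frac{Q_l}{\sqrt\eps}}^{-3/2}
 +\sum_l\dot P_l\,\theta\Big(\frac{Q_l}{\sqrt\eps}\Big)
 \ge\omega|P|^2-C|Q|.
\]
Also $\omega|Q|\le1$, so $\omega E\le\dot\mu+C|Q|$. Integrating, and using
$|\mu|+|Q|\lesssim\sqrt E$, we get $\int_0^t\omega E\lesssim e^{Ct}$. The
lower bound in \eqref{eq:E} then gives $\int_0^t\omega\lesssim e^{Ct}$.
\end{proof}

\subsection{Separation of coherent states}
Ferriere's estimate for Gaussians \cite[Lemma~3.2]{Fe20} already exploits
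the almost Lipschitz character of $g$, and the comparison of the sum with
the term whose center is nearest. We add that the amplitudes can be
normalized separately at each point, because $\mathcal N$ is homogeneous.
The shape of the profiles then plays no role. This homogeneity is well
known in Banach space theory, from the work of Kalton and Peck
\cite{KaPe79}.

\begin{lemma}\label{lem:interaction}
For $z\in\CC^N$ and $1\le k\le N$,
\begin{equation}\label{eq:pointwise}
 |\mathcal N(z)|\lesssim\Big(\sum_j|z_j|\Big)^{1/4}
 \Big(\sum_{j\ne k}|z_j|\Big)^{3/4}.
\end{equation}
Consequently, with
$\rho(t)=\min_{j\ne k}\jp{(q_j(t)-q_k(t))/\sqrt\eps}$,
\begin{equation}\label{eq:interaction}
 \|\mathcal N^\eps(t)\|\lesssim\rho(t)^{-3/2}\sum_j\|\jp y^2u_j(t)\|.
\end{equation}
\end{lemma}

\begin{proof}
The last term in \eqref{eq:scaling} is linear in $z$, so
$\mathcal N(sz)=s\mathcal N(z)$ for $s>0$. We may thus assume
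$\sum_j|z_j|=1$, and then \eqref{eq:holder} yields
\[
 |\mathcal N(z)|\le\Big|g\Big(\sum_jz_j\Big)-g(z_k)\Big|
 +\sum_{j\ne k}|g(z_j)|\lesssim\Big(\sum_{j\ne k}|z_j|\Big)^{3/4}.
\]
This is \eqref{eq:pointwise}. Now set
\[
 y_j=\frac{x-q_j(t)}{\sqrt\eps},\qquad
 M(t,x)=\sum_j\jp{y_j}^2|\varphi_j^\eps(t,x)|.
\]
At a given $(t,x)$, choose $k$ for which $|y_k|$ is smallest. For
$j\ne k$, we have $\rho\le\jp{y_j-y_k}\le2\jp{y_j}$. Hence
$\sum_{j\ne k}|\varphi_j^\eps|\le4\rho^{-2}M$, while
$\sum_j|\varphi_j^\eps|\le M$. By \eqref{eq:pointwise},
$|\mathcal N^\eps|\lesssim\rho^{-3/2}M$. Taking the $L^2$ norm and using
$|\varphi_j^\eps|\le|\psi^\eps_{j,\app}|$, we obtain
\eqref{eq:interaction}.
\end{proof}

\subsection{Conclusion}
By \eqref{eq:H} and \eqref{eq:exp}, $\|\jp y^2u_j(t)\|\lesssim e^{Ct}$.
Lemmas~\ref{lem:interaction} and~\ref{lem:crossing} then give
\[
 \int_0^t\|\mathcal N^\eps(s)\|\,ds\lesssim e^{Ct}\sum_{j<k}\int_0^t
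 \jp{\frac{q_j(s)-q_k(s)}{\sqrt\eps}}^{-3/2}ds\lesssim\sqrt\eps\,e^{Ct}.
\]
Since $\sqrt\eps\le\eps^\gamma$, Theorem~\ref{theo:superp} follows from
\eqref{eq:reduction}. \qed

\end{document}
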